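\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BS}{\mathsf{P}}
\newcommand{\se}{\sqrt{\epsilon}}

\begin{document}

\title{Convergence rates and the exact range of payoffs in the large risk aversion, small transaction cost limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the price of a European option on $n$ assets for a seller with risk aversion $1/\epsilon$ who pays proportional transaction costs $\se$. For certain payoffs, this price is known to converge to a solution of a nonlinear Black-Scholes equation. We find a growth condition on the payoff that is necessary and sufficient for a finite limit at all maturities, and we estimate the error. For one asset the error is $O(\se)$ for every H\"older payoff, which is optimal. For several assets it is $O(\epsilon^{1/5})$ for Lipschitz payoffs and $O(\epsilon^{1/3})$ for convex payoffs of linear growth.
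\end{abstract}

\section{Introduction}

Davis, Panas and Zariphopoulou \cite{DPZ} priced European options under proportional transaction costs by utility indifference. If the costs are $\se$ and the seller has risk aversion $1/\epsilon$, their price is determined by a value function $z^\epsilon(t,p,y)$ of the time $t$, the stock prices $p\in(0,\infty)^n$ and the holdings $y\in\R^n$. Barles and Soner \cite{BS} found the limit of $z^\epsilon$ for a call on one asset, and Hynd \cite{H} extended their result to several assets. Here we decide for which payoffs a finite limit exists, and we estimate the rate of convergence.

For an option with payoff $g$ and maturity $T$, the limit equation is
\begin{equation}\label{limit}
\psi_t+\lambda\big(d(p)D^2\psi\, d(p)\big)=0,\qquad \psi(T,\cdot)=g,
\end{equation}
where $d(p)=\operatorname{diag}(p_1,\dots,p_n)$. Let $\sigma$ be the nonsingular volatility matrix, $\Sigma=\sigma\sigma^t$, and $A\cdot B=\operatorname{tr}(A^tB)$. We take the following facts about $\lambda$ from Theorems 1.1 and 3.1 of \cite{H}. For each symmetric matrix $A$ there is exactly one number $\lambda=\lambda(A)$ for which
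\begin{equation}\label{cell}
\max_{1\le i\le n}\left\{\lambda-\tfrac12\Sigma\cdot(A+AD^2uA)-\tfrac12|\sigma^t(x+ADu)|^2,\ |u_{x_i}|-1\right\}=0,\quad x\in\R^n,
\end{equation}
has a viscosity solution with $u(x)/\sum_i|x_i|\to1$ as $|x|\to\infty$. This solution can be chosen convex, and $\lambda$ is a convex, nondecreasing function of $A$.

Theorem 1.2 of \cite{H} states that $z^\epsilon$ converges locally uniformly to a solution of \eqref{limit} if $0\le g\le L$, or if $0\le g\le L\sum_ip_i$ and $g(p)/\sum_ip_i\to L$ at infinity. It gives no rate, and its hypotheses exclude the exchange option $(p_1-p_2)^+$, the call on $\max_ip_i$ and the log contract $-\log p_1$.

To describe the limit in general, set $\lambda^*(a)=\sup_A\{\frac12A\cdot a-\lambda(A)\}$ and
\begin{equation}\label{psi}
\psi(t,p)=\sup_\beta\E\left[g(M(T))-\int_t^T\lambda^*(\beta\beta^t)\,ds\right],\qquad dM=d(M)\beta\,dB,\quad M(t)=p.
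\end{equation}
Here $B$ is an $n$-dimensional Brownian motion, and $\beta$ ranges over bounded, progressively measurable $n\times n$ matrix processes. Logarithms and exponentials of vectors are taken coordinatewise.

\begin{thm}\label{range}
Let $g$ be continuous, with $g(p)\ge-L(1+|p|)$.\\
(i) Suppose that for every $c>0$ there is $C_c$ such that
\begin{equation}\label{growth}
g(p)\le C_c(1+|p|)+c|\log p|^2,\qquad p\in(0,\infty)^n.
\end{equation}
Then $\psi$ is a continuous viscosity solution of \eqref{limit}, and $z^\epsilon\to\psi$ locally uniformly in $[0,T)\times(0,\infty)^n\times\R^n$.\\
(ii) Otherwise, for each $p$, we have $z^\epsilon(t,p,y)\to+\infty$ whenever $T-t$ is large enough.
\end{thm}

Our main result is the following error estimate.

\begin{thm}\label{rate}
Suppose that $|g(p)|\le L(1+|p|)$ and, for some $\alpha\in(0,1]$,
\begin{equation}\label{holder}
|g(p)-g(q)|\le L(1+|p|)\,|\log p-\log q|^\alpha\quad\text{when }|\log p-\log q|\le1.
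\end{equation}
Let $\gamma=1/2$ if $n=1$. If $n\ge2$, let $\gamma=1/3$ when $g$ is convex and $\gamma=\alpha/(4+\alpha)$ otherwise. There are $C,\epsilon_0>0$, depending only on $n,\sigma,T,L,\alpha$, such that
\begin{equation}\label{est}
-C\epsilon^\gamma\,\frac{1+|p|}{T-t}\le z^\epsilon(t,p,y)-\psi(t,p)\le C\epsilon^\gamma\,\frac{1+|p|}{T-t}+\se\sum_{i=1}^np_i|y_i|
\end{equation}
for $\epsilon\le\epsilon_0$, $0\le t<T$ and all $p,y$. In every dimension, \eqref{est} fails for $\gamma>1/2$, already for $g(p)=p_1$ and $y=0$.
\end{thm}

Every Lipschitz payoff satisfies these hypotheses with $\alpha=1$. Thus the optimal exponent is settled for one asset. For $n\ge2$ we do not reach the exponent $1/2$, and we do not know whether it holds.

We know of no earlier error estimate in this regime, even for $n=1$. The limit of \cite{BS} is interpreted in terms of large positions in \cite{ARS}. The expansions in \cite{Bi,PR} keep the risk aversion fixed, and their leading term is the frictionless price. Volatility control problems similar to \eqref{psi} arise as limits of discrete time models in \cite{Ku,BDP,DZ}.

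Several of our tools are known. Shadow prices come from \cite{JK,CK}, and perturbed test functions from \cite{E}. Mollifying supersolutions of a convex equation, and then exchanging the roles of the equation and its approximation, is the method of Krylov \cite{Kr} and Barles and Jakobsen \cite{BJ}. Combining correctors with a doubling of variables to obtain a rate goes back to Capuzzo-Dolcetta and Ishii \cite{CDI}. The difficulties here are that the problem is degenerate, the controls are unbounded, and for $n\ge2$ we have no control of how the corrector depends on $A$.

Section \ref{SecCell} gives a dual form of \eqref{cell}, and section \ref{SecLimit} establishes the properties of $\psi$ that we need. Both theorems are proved in section \ref{SecConv}. We first describe the model and the computation behind the proofs.

\medskip
{\bf The market model}. The interest rate is zero, and the stock prices satisfy $dP=d(P)\sigma\,dB$ with $P(t)=p$. A strategy is an adapted, right continuous process $Y$ of finite variation with $Y(t-)=y$. To exclude doubling strategies, we require $|Y|\le Ne^{N|\log P|}$ for some constant $N$ depending on $Y$. The value function is
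\begin{equation}\label{zdef}
z^\epsilon[g](t,p,y)=\inf_Y\ \epsilon\log\E\exp\frac1\epsilon\left\{g(P(T))-\int_t^TY\cdot dP+\se\sum_i\int_{[t,T]}P^i|dY^i|\right\}.
\end{equation}
This is the function studied in \cite{H}, with the class of strategies made explicit. We work from \eqref{zdef} and do not use its dynamic programming equation.

The function $z^\epsilon$ is nondecreasing in $g$ and, by H\"older's inequality, jointly convex in $(g,y)$. Jensen's inequality gives $z^\epsilon\ge0$ when $g\ge0$, and $z^\epsilon[0](t,p,0)=0$. Holding $q$ extra shares, or trading at time $t$, shows that
\begin{equation}\label{affine}
\begin{gathered}
z^\epsilon[g+c+q\cdot p](t,p,y+q)=z^\epsilon[g](t,p,y)+c+q\cdot p,\\
|z^\epsilon(t,p,y)-z^\epsilon(t,p,y')|\le\se\sum_ip_i|y_i-y_i'|.
\end{gathered}
\end{equation}
Adding an affine function to $g$ adds the same function to $\psi$. So we assume $g\ge0$ from now on. The seller's price is $z^\epsilon[g]-z^\epsilon[0]$, and $0\le z^\epsilon[0]\le\se\sum_ip_i|y_i|$. Both theorems therefore carry over to this price, with the term $\se\sum_i p_i|y_i|$ on both sides of \eqref{est}.

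We use the time to maturity $\tau=T-t$, which may be any nonnegative number, and write
$$
G(x)=g(e^x),\quad \Psi(\tau,x)=\psi(T-\tau,e^x),\quad \omega(x)=1+\sum_ie^{x_i},\quad \A f=D_x^2f-d(D_xf).
$$
Then \eqref{limit} reads $\Psi_\tau=\lambda(\A\Psi)$, and $\A\omega=0$. We denote the Black-Scholes semigroup, generated by $\frac12\Sigma\cdot\A$, by $\BS_\tau$, and we set $Q_\ell=[-\ell,\ell]^n$. Smoothness on a closed cube means smoothness in a neighborhood of it. Throughout, $\epsilon$ is small.

\medskip
{\bf Shadow prices}. We replace the holdings $y$ by a dual variable.

\smallskip
\noindent{\bf Step 1.} Given bounded processes $\beta$ and $b$, let $\Q$ be the measure under which $\tilde B=B+\epsilon^{-1/2}\int\sigma^{-1}b\,ds$ is a Brownian motion. Its relative entropy is $\frac1{2\epsilon}\E^\Q\int|\sigma^{-1}b|^2ds$. The \emph{shadow price} is the $\Q$-martingale $dM=d(M)\beta\,d\tilde B$. With $\eta:=\beta-\sigma$, the variable $\xi=(\log M-\log P)/\se$ satisfies
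\begin{equation}\label{xi}
d\xi_i=\frac{(\eta\,d\tilde B)_i}{\se}+\frac{b_i}{\epsilon}\,ds-\frac{(\beta\beta^t-\Sigma)_{ii}}{2\se}\,ds.
\end{equation}
We call $\xi$ \emph{feasible} if $M$ lies within the bid-ask spread, that is, if $|e^{\se\xi_i}-1|\le\se$ for all $i$. The feasible set contains $Q_{1-\se/2}$ and lies in the interior of $Q_{1+\se}$.

\smallskip
\noindent{\bf Step 2.} Apply the generator of $(\log M,\xi)$ to a function $W(\tau,x,\xi)$, subtract $\frac12|\sigma^{-1}b|^2$, and maximize over $b$. The result is
\begin{align*}
F^\beta W={}&\frac12\A W\cdot\beta\beta^t+\frac1{\se}\sum_{i,j}(\beta\eta^t)_{ij}W_{x_i\xi_j}+\frac1{2\epsilon}D_\xi^2W\cdot\eta\eta^t\\
&-\frac1{2\se}\sum_i(\beta\beta^t-\Sigma)_{ii}W_{\xi_i}+\frac1{2\epsilon^2}|\sigma^tD_\xi W|^2.
\end{align*}

\noindent{\bf Step 3.} Set
$$
H^\beta(A,v)=\tfrac12A\cdot\beta\beta^t+\tfrac12D_\xi^2v\cdot\eta\eta^t+\tfrac12|\sigma^tD_\xi v|^2,\qquad H=\sup_\beta H^\beta.
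$$
For $W=\phi(\tau,x)+\epsilon v(\tau,x,\xi)$, we have
\begin{equation}\label{error}
|F^\beta W-H^\beta(\A\phi,v)|\le C(1+|\eta|^2)\left(\epsilon|\A v|+\se|D_xD_\xi v|+\se|D_\xi v|\right).
\end{equation}
We will see that $\lambda(A)$ is the eigenvalue of $H(A,\cdot)$ on $Q_1$. Our plan is to convert solutions of $\lambda(\A\phi)\le\phi_\tau$ into solutions of $F^\beta W\le W_\tau$, and conversely, with a small loss.

\begin{rem}\label{moll}
These two inequalities, and the inequality $H^\beta(A,v)\le\mu$, have constant coefficients and are convex in the unknown. Hence they are preserved by convolution with a probability density. This remains true for a locally semiconcave function that satisfies them almost everywhere, since the singular part of its Hessian is nonpositive. A \emph{fine} mollification is one whose kernel has support as small as we please, depending on $\epsilon$ and $g$.
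\end{rem}

\section{A dual eigenvalue problem}\label{SecCell}

We begin with three elementary properties of $H$. If $H(A,v)$ is finite at a point, then $X:=-A-D^2v\ge0$ there. If $X>0$, completing the square in $\eta$ gives
\begin{equation}\label{square}
H(A,v)=\tfrac12\Sigma\cdot(A+AX^{-1}A)+\tfrac12|\sigma^tDv|^2.
\end{equation}
Next, $H^\beta$ is nondecreasing in $A$ and scales as
\begin{equation}\label{scale}
H^\beta(\ell^2A,v(\ell\,\cdot))(\xi)=\ell^2H^\beta(A,v)(\ell\xi).
\end{equation}
Finally, for $0<\delta<1$ and $c\ge0$, convexity of the gradient term gives
\begin{equation}\label{absorb}
H^\beta\big((1-\delta)A,(1-\delta)v-c|\xi|^2\big)\le(1-\delta)H^\beta(A,v)-c|\eta|^2+Cc^2/\delta\quad\text{for }\xi\in Q_2.
\end{equation}

\subsection{Characterization of the eigenvalue}

\begin{lem}\label{dual}
(i) For each $A$ and $0<\ell<1$ there is a smooth $v$ on $Q_\ell$ with $v(0)=0$ and $H(A,v)\le\lambda(A)$. Its derivatives of order $j$ are bounded by $C_{j,\ell}(1+|A|)$.\\
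(ii) If $v$ is smooth and $H(A,v)\le\mu$ on $Q_1$, then $\lambda(A)\le\mu$.\\
(iii) With $A^+$ the positive part of $A$, there are $c,C>0$ such that
$$\max\{\tfrac12\Sigma\cdot A,\ c|A^+|^2-C\}\le\lambda(A)\le C(|A^+|+|A^+|^2).$$
\end{lem}

\begin{proof}
1. Let $u$ be a convex solution of \eqref{cell} with the stated growth. Its Legendre transform $U$ is finite in the interior of $Q_1$ and infinite outside $Q_1$.

We prove (ii) first. Replacing $v$ by $v-\iota|\xi|^2$ raises $H$ by at most $C\iota$. So we may assume that $V=-v-\frac12A\xi\cdot\xi$ is uniformly convex on a slightly larger cube. Let $U-V$ attain its minimum over $Q_1$ at $\xi_0$, and put $x_0=DV(\xi_0)$. Then $x_0\in\partial U(\xi_0)$. Up to a constant, the conjugate of $V$ over the larger cube therefore touches $u$ from above at $x_0$. It is smooth near $x_0$, with gradient $\xi_0$ and Hessian $D^2V(\xi_0)^{-1}$ at that point. The subsolution property of $u$ and \eqref{square} give $\lambda(A)\le H(A,v)(\xi_0)\le\mu$. The choice $v=-|A^+||\xi|^2$ yields the upper bound in (iii).

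2. For (i), set $v=-U-\frac12A\xi\cdot\xi$. Suppose that $U$ is twice differentiable at an interior point $\xi_0$, and put $x_0=DU(\xi_0)$ and $X=D^2U(\xi_0)+\iota I$. The quadratic with gradient $x_0$ and Hessian $X$ touches $U$ from above at $\xi_0$. Its conjugate touches $u$ from below at $x_0$, with gradient $\xi_0$ and Hessian $X^{-1}$. The gradient constraint in \eqref{cell} is inactive there, so
$$
\lambda(A)\ge\tfrac12\Sigma\cdot(A+AX^{-1}A)+\tfrac12|\sigma^t(x_0+A\xi_0)|^2\ge H^\beta(A,v)(\xi_0)-\tfrac\iota2|\eta|^2.
$$
Thus $H(A,v)\le\lambda(A)$ almost everywhere. Taking $\beta=\sigma$ gives $\lambda(A)\ge\frac12\Sigma\cdot A$ and $|Dv|\le C(1+|A|)$. As $v$ is semiconcave, we obtain (i) by mollifying and subtracting a constant.

3. Take $v$ from (i) with $\ell=1/2$, and a cutoff $\chi$ supported in $Q_{1/2}$ with $\int\chi^2=1$. The choice $\beta=0$ gives $\frac12\Sigma\cdot D^2v+\frac12|\sigma^tDv|^2\le\lambda(A)$. Multiplying by $\chi^2$ and integrating by parts, we find $\int\chi^2|Dv|^2\le C(\lambda(A)+C)$. Testing $D^2v\le-A$ against $\chi^2$ gives $|A^+|^2\le C\int\chi^2|Dv|^2$. This completes (iii).
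\end{proof}

Since $\lambda$ is convex and nondecreasing, $\lambda(A)=\sup_{a\ge0}\{\frac12A\cdot a-\lambda^*(a)\}$. By (iii), for $a\ge0$,
\begin{equation}\label{conj}
\lambda^*(a)\ge0=\lambda^*(\Sigma),\qquad c|a|^2-C\le\lambda^*(a)\le C(1+|a|^2).
\end{equation}
We write $c_0=\lambda^*(0)=-\inf\lambda$.

\subsection{A single asset}

When $n=1$, rescaling time lets us assume $\sigma^2=2$. The formulas below are a dual form of the one-dimensional solution of \cite{BS}. The point of the lemma is the parametrization, in which the corrector is Lipschitz with the right weight.

\begin{lem}\label{curve}
Let $n=1$ and $\sigma^2=2$. Then $c_0=\pi^2/4$. There are continuous functions $A(r)$ and $v(r,\xi)$, for $r>0$ and $|\xi|\le1$, with the following properties, in which $\mu=\lambda(A(r))$ and $\nu=\mu+c_0$.\\
(i) $v(r,\cdot)$ is even, concave and $C^1$, and it is smooth in $(-1,1)$. We have $H(A,v)=\mu$ in $(-1,1)$ and $A+v_\xi^2=\mu$ at $\xi=\pm1$. Also $|v_\xi|\le C(1+|A|)$.\\
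(ii) $\Phi(r):=\int_r^\infty\nu$ is finite and tends to $\infty$ as $r\to0$. The function $v$ is $C^1$ in $r$, with
$$|v_r|\le C(1+\nu),\qquad |v|\le C(1+r+\Phi).$$
\end{lem}

\begin{proof}
1. We first use a parameter $\vartheta\in(-\pi/2,\infty)$, and describe $v$ through an auxiliary variable $|\varphi|\le|\vartheta|$. For $\vartheta>0$, put $\kappa=\sinh\vartheta\cosh\vartheta-\vartheta$ and
$$
\mu=\kappa^2,\quad A=\frac{\kappa^2}{\cosh^2\vartheta},\quad \xi=\frac{\cosh^2\vartheta\tanh\varphi-\varphi}{\kappa},\quad v=\log\cosh\varphi-\frac{\cosh^2\vartheta\tanh^2\varphi}2.
$$
For $\vartheta=-\varsigma<0$, put $\kappa=\varsigma-\sin\varsigma\cos\varsigma$ and
$$
\mu=-\kappa^2,\quad A=-\frac{\kappa^2}{\cos^2\varsigma},\quad \xi=\frac{\varphi-\cos^2\varsigma\tan\varphi}{\kappa},\quad v=\log\cos\varphi+\frac{\cos^2\varsigma\tan^2\varphi}2.
$$
For $\vartheta=0$, put $\mu=A=v=0$. In the two cases, differentiation gives $v_\xi=-\kappa\tanh\varphi$ and $v_\xi=-\kappa\tan\varphi$. In both, $\xi$ increases from $-1$ to $1$, $A+v_{\xi\xi}<0$, and
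$$
\frac1A+\frac1{v_{\xi\xi}}=\frac1{\mu-v_\xi^2}.
$$
By \eqref{square}, this says $H(A,v)=\mu$. The identity at $\xi=\pm1$ is immediate.

Lemma \ref{dual}(ii) and \eqref{scale} give $\ell^{-2}\lambda(\ell^2A)\le\mu$ for $\ell<1$, so $\lambda(A)\le\mu$. Conversely, Lemma \ref{dual}(i) and \eqref{scale} provide a smooth $\tilde v$ on $[-1,1]$ with $H(A,\tilde v)\le\ell^2\lambda(A/\ell^2)$. At a minimum point of $\tilde v-v$ we have $H(A,\tilde v)\ge\mu$; at an endpoint this follows from $|\tilde v_\xi|\ge|v_\xi|$ and $\beta=\sigma$. Hence $\lambda(A)=\mu$. Letting $\vartheta\to-\pi/2$ gives $c_0=\pi^2/4$. The bound on $v_\xi$ follows from $v_\xi^2\le\mu-A$.

2. At fixed $\xi$, we compute
$$
\partial_\vartheta v=\sinh\vartheta\cosh\vartheta\tanh^2\varphi-2\xi\sinh^2\vartheta\tanh\varphi,\qquad
\partial_\varsigma v=\sin\varsigma\cos\varsigma\tan^2\varphi-2\xi\sin^2\varsigma\tan\varphi.
$$
These are bounded in absolute value by $2\sinh^2\vartheta$ and $2\tan\varsigma$. Now set $\vartheta=-\frac\pi2-\log(1-e^{-r})$, so that $|\vartheta'|=1/(e^r-1)$. Where $\vartheta<0$, we have $\tan\varsigma\le e^r$ and $\nu\le Ce^{-r}$, and hence $|v_r|\le C$. Where $\vartheta>0$, we have $|v_r|\le Ce^{3\vartheta}$, while $1+\nu$ is comparable to $e^{4\vartheta}$ and to $r^{-4}$. Integrating $v_r$ from the point where $\vartheta=0$ gives the bound on $v$.
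\end{proof}

\section{Properties of the limiting price}\label{SecLimit}

The map $G\mapsto\Psi(\tau,\cdot)$ is monotone and convex, commutes with translations in $x$, and sends $G+c\omega$ to $\Psi+c\omega$. Any map with these four properties preserves \eqref{holder}, up to a constant factor. It likewise preserves the semiconvexity condition
\begin{equation}\label{semi}
|DG|\le K\omega,\qquad D^2G\ge-K\omega I\quad\text{in the sense of distributions}.
\end{equation}
For the second inequality, apply the map to $G\le\frac12G(\cdot+k)+\frac12G(\cdot-k)+CK|k|^2\omega$, $|k|\le1$.

The next lemma requires no modulus of continuity for $G$.

\begin{lem}\label{reg}
Let $G$ be continuous with $0\le G\le L\omega$. Then $\psi$ is a continuous viscosity solution of \eqref{limit}, and every mollification $f$ of $\Psi$ satisfies $\lambda(\A f)\le f_\tau$. Moreover, $0\le\Psi\le L\omega$ and $\Psi+c_0\tau$ is nondecreasing in $\tau$. For $0<\tau\le2T+2$,
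\begin{equation}\label{regest}
|\Psi_\tau|+|D\Psi|\le C\omega/\tau,\qquad D^2\Psi\le C(\omega/\tau)I.
\end{equation}
\end{lem}

\begin{proof}
1. Let $\Psi_j$ be the value of \eqref{psi} when the control is a pair $(\beta,c)$, with $|\beta|\le j$ and running cost $c\in[\lambda^*(\beta\beta^t),j]$. The control set is compact. By standard theory \cite{FS}, $\Psi_j$ is continuous, satisfies the dynamic programming principle, and is a viscosity solution of $\partial_\tau\Psi_j=\lambda_j(\A\Psi_j)$, where $\lambda_j\uparrow\lambda$. Also $\Psi_j\uparrow\Psi$, so $\Psi$ is lower semicontinuous. The choice $\beta=\sigma$ gives $\Psi\ge0$, and $\lambda^*\ge0$ gives $\Psi\le L\omega$. For constant $\beta$, and $M$ started from $e^x$ at time $0$,
\begin{equation}\label{dpp}
\Psi(\tau+s,x)\ge\E\,\Psi(\tau,\log M(s))-s\lambda^*(\beta\beta^t).
\end{equation}
This inequality passes to mollifications, where it yields $\lambda(\A f)\le f_\tau$. The case $\beta=0$ shows that $\Psi+c_0\tau$ is nondecreasing.

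2. A nearly optimal control has expected cost at most $L\omega+1$. Take one for the horizon $(1+\delta)\tau$, $\delta\le1$, and run it faster by the factor $1+\delta$. The terminal law is unchanged. By convexity and \eqref{conj},
$$
\lambda^*((1+\delta)a)\le(1-\delta)\lambda^*(a)+\delta\lambda^*(2a)\le\lambda^*(a)+C\delta(1+\lambda^*(a)).
$$
Hence $\Psi((1+\delta)\tau,x)\le\Psi(\tau,x)+C\delta(\tau+\omega)$, which bounds $\Psi_\tau$.

3. By Lemma \ref{dual}(iii), fine mollifications satisfy $|(\A f)^+|^2\le C(1+f_\tau^+)$, and so $\A f\le C(\omega/\tau)I$. Consider $f(\tau,x+\log q)$ for $q\in[\frac12,2]^n$. This function of $q$ is bounded by $C\omega(x)$ and semiconcave with constant $C\omega(x)/\tau$. Therefore $|Df|\le C\omega/\tau$. It follows that $\Psi$ agrees almost everywhere with a continuous function $\tilde\Psi$ that satisfies \eqref{regest}. Lower semicontinuity gives $\Psi\le\tilde\Psi$, and \eqref{dpp} with $\beta=\sigma$ and $s\to0$ gives $\Psi\ge\tilde\Psi$.

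4. By \eqref{conj}, nearly optimal controls satisfy $\E\int_0^\tau|\beta|^2\le C\sqrt{\tau\omega}$ for small $\tau$. Thus $M(\tau)\to M(0)$ in probability as $\tau\to0$, and also in $L^1$, since $M$ is a positive martingale. With the linear growth of $g$ and $\Psi\ge G-c_0\tau$, this gives continuity at $\tau=0$. Now $\Psi_j\to\Psi$ locally uniformly by Dini's theorem, so $\Psi$ is a viscosity solution.
\end{proof}

\begin{lem}\label{minimal}
Let $\phi$ be continuous on $[0,\infty)\times\R^n$, with $|\phi|\le C\omega$ on bounded time intervals. If $\phi(0,\cdot)\ge G$ and the mollifications of $\phi$ satisfy $\lambda(\A\phi)\le\phi_\tau$, then $\Psi\le\phi$.
\end{lem}

\begin{proof}
Fix a bounded control, and let $\phi'$ be a mollification of $\phi$ that averages over larger values of $\tau$. It\^o's formula gives $\phi'(\tau,x)\ge\E[\phi'(0,\log M(\tau))-\int_0^\tau\lambda^*(\beta\beta^t)]$. Let $\phi'\to\phi$ and use dominated convergence.
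\end{proof}

\section{Convergence}\label{zConv}\label{SecConv}

\subsection{Comparison with dual supersolutions}

We first show that a solution of $F^\beta W\le W_\tau$ on a large enough cube provides a hedging strategy.

\begin{lem}\label{hedge}
Let $W$ be smooth on $[0,\tau]\times\R^n\times Q_{1+\se}$, with first derivatives bounded by $Ce^{C|x|}$. Suppose $F^\beta W\le W_\tau$ for all $\beta$, and $W(0,\cdot,0)\ge G$. Then
$$
z^\epsilon(T-\tau,p,y)\le\max_{\xi\in Q_{1+\se}}W(\tau,\log p+\se\xi,\xi)+\se\sum_ip_i|y_i|.
$$
\end{lem}

\begin{proof}
1. Write $W=\hat W(\tau,p,m)$, where $m=e^x$ and $p=e^{x-\se\xi}$. For fixed $p$, the variable $m$ ranges over a box $O(p)$. The interior of $O(p)$ contains the spread $I(p)=\{m:|m_i-p_i|\le\se p_i\}$. In these variables,
$$
F^\beta W=\frac12\operatorname{tr}\big(S^tD^2_{(p,m)}\hat W\,S\big)+\frac1{2\epsilon}|\sigma^td(p)D_p\hat W|^2,\qquad S=\begin{pmatrix}d(p)\sigma\\ d(m)\beta\end{pmatrix}.
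$$
As $\beta$ is arbitrary, $D_m^2\hat W\le0$. Adding $\iota\sum_i\sqrt{m_i}$, and letting $\iota\to0$ at the end, we may assume $D_m^2\hat W<0$. Define
$$
Z(\tau,p,y)=\max_{m\in O(p)}\{\hat W(\tau,p,m)-y\cdot(m-p)\}.
$$
The maximizer $m^*$ is unique and continuous, and $Z(0,p,y)\ge g(p)$. Where $m^*$ is interior, $Z$ is smooth, $y=D_m\hat W$ and $D_pZ-y=D_p\hat W$. Choosing $\beta$ so that $d(m^*)\beta=D_pm^*d(p)\sigma$, we obtain
\begin{equation}\label{Zineq}
\frac12\Sigma\cdot\big(d(p)D_p^2Z\,d(p)\big)+\frac1{2\epsilon}|\sigma^td(p)(D_pZ-y)|^2\le Z_\tau.
\end{equation}

2. We trade at the initial time and whenever $m^*$ reaches $\partial O(P)$, as follows. If the holding is $y$, let $m'$ maximize $\hat W-y\cdot m$ over $I(p)$, and move to $y'=D_m\hat W(m')$. Then $y'-y$ is normal to $I(p)$ at $m'$, so the trade costs exactly $(y'-y)\cdot(m'-p)$. After the trade $m^*=m'$, and
\begin{equation}\label{trade}
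Z(\tau,p,y')+\se\sum_ip_i|y_i'-y_i|=\hat W(\tau,p,m')-y\cdot(m'-p)\le Z(\tau,p,y).
\end{equation}
At all times $Y=D_m\hat W(m^*)$, so $Y$ satisfies the required growth bound. Between trades, $m^*$ must cross from $I(P)$ to $\partial O(P)$. By uniform continuity on compact sets, there are finitely many trades on each path.

By \eqref{Zineq} and \eqref{trade}, the process $\exp\frac1\epsilon\{Z-\int Y\cdot dP+\text{costs}\}$ is a positive local supermartingale. So $z^\epsilon$ is at most the middle expression in \eqref{trade} at the initial time.
\end{proof}

Conversely, $z^\epsilon$ provides a solution of the same inequality on a slightly smaller cube.

\begin{lem}\label{shadow}
Suppose $0\le G\le L\omega$ and \eqref{holder} holds. Let $\tau_0=\epsilon e^{-1/\se}$. There is a smooth function $w$ on $[\tau_0,\infty)\times\R^n\times Q_{1-\se}$ with $F^\beta w\le w_\tau$ for all $\beta$, and
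\begin{equation}\label{wbounds}
\BS_\tau G-C\epsilon^2|\xi|^2/\tau-\epsilon\omega\le w\le C\omega,\qquad w(\tau,x,0)\le z^\epsilon(T-\tau,e^x,y)+\epsilon\omega\quad\text{for all }y.
\end{equation}
Here $C$ does not depend on the constant in \eqref{holder}. Each derivative of $w$ is $O(\omega)$ for fixed $\epsilon$ and $g$. If $G$ satisfies \eqref{semi}, then $w$ satisfies \eqref{semi} in $x$ with constant $CK$.
\end{lem}

\begin{proof}
1. For feasible $\xi$, with $m=e^x$ and $p=e^{x-\se\xi}$, set
$$
\hat z(\tau,x,\xi)=\inf_y\{z^\epsilon(T-\tau,p,y)+y\cdot(m-p)\}.
$$
The map $G\mapsto\hat z(\tau,\cdot,\xi)$ has the four properties listed at the start of section \ref{SecLimit}. This follows from the joint convexity of $z^\epsilon$, from \eqref{affine}, and from rescaling prices and holdings. In particular $\hat z\le L\omega$, and $\hat z$ inherits \eqref{holder} and \eqref{semi}.

Take bounded controls $(\beta,b)$ that keep $\xi$ feasible on $[t,s]$, where $t=T-\tau$ and $M(t)=m$. Integrating $Y\cdot(M-P)$ by parts gives
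$$
y\cdot(m-p)-\int_t^sY\cdot dP+\se\sum_i\int_{[t,s]}P^i|dY^i|\ \ge\ Y(s)\cdot(M(s)-P(s))-\int_t^sY\cdot dM.
$$
The last integral has $\Q$-mean zero by the growth bound on $Y$. Conditioning on the path up to time $s$ shows that the expectation in \eqref{zdef} can only decrease if we stop at time $s$ with payoff $z^\epsilon(s,P(s),Y(s))$. Now apply the entropy inequality $\log\E e^V\ge\E^\Q V-\E^\Q\log(d\Q/d\mathbb P)$ to obtain
\begin{equation}\label{weak}
\hat z(\tau,x,\xi)\ge\E^\Q\left[\hat z(T-s,\log M(s),\xi(s))-\frac12\int_t^s|\sigma^{-1}b|^2\right].
\end{equation}
For $s=T$, $\beta=\sigma$ and $b=-\epsilon\xi/\tau$, we have $\xi(T)=0$, and so
\begin{equation}\label{steer}
\hat z(\tau,x,\xi)\ge\BS_\tau G(x)-C\epsilon^2|\xi|^2/\tau.
\end{equation}

2. The function $\hat z$ is concave in $m$ for fixed $p$. With the bounds above, this shows that $\hat z/\omega$ is uniformly continuous in $(x,\xi)$, uniformly for $\tau\ge\tau_0/2$, when $\xi$ stays in a compact subset of the interior of the feasible set. The choice $(\beta,b)=(\sigma,0)$ in \eqref{weak} gives
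\begin{equation}\label{onesided}
\hat z(\tau-\iota,x,\xi)\le\hat z(\tau,x,\xi)+O(\iota^{\alpha/2})\omega.
\end{equation}
In particular, $\hat z$ is semicontinuous from one side in $\tau$, and hence Borel.

Let $w$ be a fine mollification of $\hat z$ that averages over smaller values of $\tau$. Then \eqref{wbounds} follows from \eqref{steer} and \eqref{onesided}. Fix constants $(\beta,b)$. Use them until $\xi$ has moved a small fixed distance, and use $(\sigma,0)$ afterwards. By \eqref{xi}, the law of the increments of $(\log M,\xi)$ does not depend on the starting point. Hence \eqref{weak} holds for $w$ with these controls. Apply It\^o's formula, let $s\downarrow t$, and maximize over $b$ to get $F^\beta w\le w_\tau$.
\end{proof}

The two lemmas reduce \eqref{est} to the following tests.

\begin{lem}\label{tests}
Let $0\le G\le L\omega$, $\se\le\delta\le1$ and $\delta',h_1,h_2\in[0,\delta]$.\\
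(i) Suppose $W$ has the regularity required in Lemma \ref{hedge} on $[0,2T]$, and that for all $\beta$,
$$
F^\beta W\le(1+\delta')W_\tau+\delta\omega,\qquad W(0,\cdot,0)\ge G-\delta\omega,\qquad W\le\Psi+\delta\omega/\tau.
$$
Then the upper estimate in \eqref{est} holds with $\delta$ in place of $\epsilon^\gamma$.\\
(ii) Let $w$ be as in Lemma \ref{shadow}. Suppose $\phi$ is locally semiconcave on $[h_1,\infty)\times\R^n$, is $O(\omega)$ on bounded time intervals, and satisfies
$$
\lambda(\A\phi)\le(1+\delta')\phi_\tau+\delta\omega\ \text{ a.e.},\qquad \phi(h_1,\cdot)\ge G-\delta\omega,\qquad \phi(\tau,x)\le w(\tau+h_2,x,0)+\delta\omega.
$$
Then the lower estimate in \eqref{est} holds with $\delta$ in place of $\epsilon^\gamma$.
\end{lem}

\begin{proof}
For (i), apply Lemma \ref{hedge} to $W((1+\delta')\tau,x,\xi)+\delta(1+\tau)\omega$, and use \eqref{regest}.

For (ii), apply Lemma \ref{minimal} to $\phi(h_1+(1+\delta')\tau,x)+\delta(1+\tau)\omega$. With \eqref{wbounds}, this gives $\Psi(\tau',x)\le z^\epsilon(T-\tau,e^x,y)+C\delta\omega$, where $\tau=h_1+h_2+(1+\delta')\tau'$. If $\tau\ge2(2+T)\delta$, then $\tau'\ge\tau/2$ and we conclude by \eqref{regest}. For smaller $\tau$ the estimate follows from $z^\epsilon\ge0$ and $\Psi\le L\omega$.
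\end{proof}

\subsection{Several assets}

Here we choose a corrector at each point and average the correctors over nearby points. All derivatives in $(\tau,x)$ then fall on the averaging kernel.

\begin{prop}\label{several}
Suppose $0\le G\le L\omega$ and \eqref{semi} holds with $K\ge1$. If $\delta:=(K^2\epsilon)^{1/3}$ is small enough, then \eqref{est} holds with $\delta$ in place of $\epsilon^\gamma$. The constants do not depend on $K$.
\end{prop}

\begin{proof}
Set $h=\delta/K$ and $\theta=\sqrt{\epsilon/h}$. Then
$$
\theta^2/\delta=\delta/K,\qquad \se\le\theta\le\delta,\qquad\epsilon\le h.
$$
Fix a smooth probability density $\chi$ with compact support in $(0,1)$ and $\int(\chi')^2/\chi<\infty$.

1. We begin with the upper estimate. Let $f$ be a fine mollification of $\Psi$ that averages over larger values of $\tau$. Then $-c_0\le\lambda(\A f)\le f_\tau$ and $\A f\ge-CK\omega I$. Put $R^2=f_\tau^++K\omega$.

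Split the symmetric matrices into countably many small Borel sets, and apply Lemma \ref{dual}(i) to a nearby upper bound of each set. This gives $v(\tau,x,\xi)$, Borel in $(\tau,x)$ and smooth in $\xi\in Q_{1-\se}$, with
$$v(\tau,x,0)=0,\qquad H(\A f,v)\le f_\tau+\epsilon.$$
Each of its $\xi$-derivatives is $O(\omega)$ for fixed $\epsilon$ and $g$. Taking $\beta=\sigma$ shows that $|v|+|D_\xi v|\le CR$.

Let $\ell=(1+\se)/(1-\se)$ and $\kappa=(1-\delta)\ell^{-2}$. For a constant $N$ to be chosen, define
$$\hat v=(1-\delta)v(\tau,x,\xi/\ell)-N\theta R|\xi|^2,\qquad\xi\in Q_{1+\se}.$$
By \eqref{scale} and \eqref{absorb},
\begin{equation}\label{strict}
H^\beta(\kappa\A f,\hat v)\le\kappa(f_\tau+\epsilon)-N\theta R|\eta|^2+CN^2\theta^2R^2/\delta.
\end{equation}
If $N\theta\le1$, we also have $|\hat v|+|D_\xi\hat v|\le CR$, with $C$ independent of $N$.

2. Let $\varrho$ be the probability density proportional to $\exp(-\sqrt{1+|k|^2/h})$. It satisfies $|D^j\varrho|\le C_jh^{-j/2}\varrho$. Write
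$$\langle u\rangle(\tau,x)=\iint u(\tau+hs,x+k)\chi(s)\varrho(k)\,ds\,dk,$$
and set $W=\langle\kappa f+\epsilon\hat v\rangle$. By \eqref{error} and convexity,
$$
F^\beta W\le\langle H^\beta(\kappa\A f,\hat v)\rangle+C_1\theta\langle R\rangle(1+|\eta|^2).
$$
We choose $N=C_1$, so that the terms in $|\eta|^2$ cancel against \eqref{strict}.

Put $\mu=\langle f_\tau\rangle$ and $E=\mu+C\omega$, with $C$ so large that $\langle R^2\rangle/K\le E$. Then $E\ge1$, $\theta^2\langle R^2\rangle/\delta\le\delta E$ and $\theta\langle R^2\rangle^{1/2}\le\delta E$. The Cauchy-Schwarz inequality gives $\epsilon|\partial_\tau\langle\hat v\rangle|\le C\theta^2\langle R^2\rangle^{1/2}$. Consequently,
$$
F^\beta W\le\kappa\mu+C\delta E,\qquad|W_\tau-\kappa\mu|\le C\delta E.
$$
For small $\delta$, the second inequality gives $E\le2W_\tau+C\omega$. Hence $F^\beta W\le(1+C\delta)W_\tau+C\delta\omega$.

The density $\varrho$ is even and has second moment $O(h)$. So \eqref{semi} and $\Psi\ge G-c_0\tau$ give $W(0,\cdot,0)\ge G-C\delta\omega$. Likewise, \eqref{regest} gives $W\le\Psi+C\delta\omega/\tau$. The upper estimate follows from Lemma \ref{tests}(i).

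3. For the lower estimate, take $w$ from Lemma \ref{shadow}, and write $w=w(\tau,x,0)+\epsilon v$. This time we average by
$$
\langle u\rangle(\tau,\cdot)=\int\chi(s)\,\BS_{h(1+s)}u(\tau-hs,\cdot)\,ds,\qquad\tau\ge2h.
$$
The kernel $\rho$ of this convolution satisfies $\int\rho_\tau^2/\rho\le Ch^{-2}$ and $\int|D^j\rho|^2/\rho\le Ch^{-j}$ for $j=1,2$. Let $\phi=\langle w(\cdot,\cdot,0)\rangle$. Since $F^\sigma w\le w_\tau$, the function $w(\cdot,\cdot,0)$ is a supersolution of the Black-Scholes equation. With \eqref{wbounds} and \eqref{semi}, this gives
\begin{equation}\label{ends}
\phi(\tau,x)\le w(\tau+h,x,0),\qquad\phi(2h,\cdot)\ge\BS_{3h}G-\epsilon\omega\ge G-C\delta\omega.
\end{equation}

Fix $(\tau,x)$. Put $A=\A\phi$, $\mu=\phi_\tau$ and $R^2=\max_\xi\langle|D_\xi v|^2\rangle$. As $v$ vanishes at $\xi=0$, we have $\langle v^2\rangle\le CR^2$. By Cauchy-Schwarz,
$$
|\langle v\rangle_\tau|+|\A\langle v\rangle|\le CR/h,\qquad|D_xD_\xi\langle v\rangle|\le CR/\sqrt h,\qquad|D_\xi\langle v\rangle|\le R.
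$$
Averaging $F^\sigma w\le w_\tau$ and using $\A w\ge-CK\omega I$, we find $R^2\le C(\mu^++K\omega+\theta^2R)$. Therefore $R^2\le C(\mu^++K\omega)$.

Next, $F^\beta\langle w\rangle\le\langle w\rangle_\tau$ and \eqref{error} give
$$
H^\beta(A,\langle v\rangle)\le\mu+C_2\theta R(1+|\eta|^2)\quad\text{on }Q_{1-\se}.
$$
Apply \eqref{absorb} with $c=C_2\theta R$, and then \eqref{scale} and Lemma \ref{dual}(ii). With $\kappa=(1-\delta)(1-\se)^2$, we obtain
$$
\lambda(\kappa A)\le\kappa\mu+C\theta R+C\theta^2R^2/\delta\le\kappa\mu+C\delta(\mu^++\omega).
$$
Since $\lambda\ge-c_0$, this implies $\mu^+\le\mu+C\omega$. Thus $\lambda(\A(\kappa\phi))\le(1+C\delta)(\kappa\phi)_\tau+C\delta\omega$. In view of \eqref{ends}, Lemma \ref{tests}(ii) applies to $\kappa\phi$.
\end{proof}

\subsection{A single asset}

Averaging in $x$ is the source of the loss in Proposition \ref{several}. For one asset we can avoid it. We evaluate the given supersolution at a shifted time $\tau+\se r$, attach the corrector $v(r,\cdot)$ of Lemma \ref{curve}, and minimize over $r$. The first order condition then selects the right corrector.

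\begin{prop}\label{single}
If $n=1$, then \eqref{est} holds with $\gamma=1/2$ under the hypotheses of Theorem \ref{rate}.
\end{prop}

\begin{proof}
We take $\sigma^2=2$ and use the notation of Lemma \ref{curve}.

1. For a function of the form $f(x)+\epsilon V(\xi)$, the operator $F^\beta$ equals $H_\epsilon^\beta(\A f,V)$, where
$$
H^\beta_\epsilon(a,V):=H^\beta(a-\se V_\xi,V)+\se V_\xi.
$$
Set $\ell_\pm=1\pm2\se$, $c_\pm=1\mp\se$ and $v^\pm(r,\xi)=c_\pm v(r,\xi/\ell_\pm)$. We claim that there is a constant $C_1$ such that, with $\Delta=C_1\se(1+\nu)$,
\begin{align}
\lambda(a)\le\mu-\Delta\quad&\Longrightarrow\quad \sup_\beta H_\epsilon^\beta(a,v^+)\le\mu+\Delta\quad\text{for }|\xi|<\ell_+,\label{plus}\\
\lambda(a)\ge\mu+\Delta\quad&\Longrightarrow\quad
\begin{cases}\sup_\beta H_\epsilon^\beta(a,v^-)\ge\mu-\Delta&\text{for }|\xi|<\ell_-,\\
a+(v^-_\xi)^2\ge\mu-\Delta&\text{for }|\xi|=\ell_-.\end{cases}\label{minus}
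\end{align}
Indeed, $\lambda(A+1+|A|)\le C(1+\nu)$ by Lemma \ref{dual}(iii). Convexity then gives
$$|\lambda(A\pm s(1+|A|))-\mu|\le Cs(1+\nu),\qquad0\le s\le1.$$
Recall that $|v_\xi|\le C(1+|A|)$. For large $C_1$, the hypothesis of \eqref{plus} therefore implies $a+\se|v^+_\xi|\le c_+\ell_+^{-2}A$. The hypothesis of \eqref{minus} implies $a-\se|v_\xi^-|\ge c_-\ell_-^{-2}A$. Moreover,
$$
H^\beta(c_\pm\ell_\pm^{-2}A,v^\pm)=c_\pm\ell_\pm^{-2}\big(H^\beta(A,v)\mp\se\,v_\xi^2\big).
$$
The term $\se v_\xi^2$ absorbs $\se v_\xi^\pm$ up to $C\se$. The claim now follows from Lemma \ref{curve}(i).

2. Let $\delta=N\se$, with $N$ a large constant, and define
$$
\Theta^\pm(r,\xi)=\se\big[(1-\delta)\Phi(r)+(c_0+\delta)r\big]\pm\epsilon v^\pm(r,\xi).
$$
By Lemma \ref{curve}(ii),
\begin{equation}\label{coercive}
\Theta^\pm\ge c_0\se\,r+\tfrac14\se\,\Phi(r)+\tfrac12N\epsilon r-C\epsilon,\qquad\Theta^\pm(1,\xi)\le C\se,
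\end{equation}
and $-\Theta^\pm_r/\se=\mu-\delta(1+\nu)\mp\se v_r^\pm$. Suppose $r$ is a critical point of $f(\tau+\se r)+\Theta^\pm(r,\xi)$ for a smooth function $f$. For large $N$, it follows that
\begin{equation}\label{foc}
\mu-2\delta(1+\nu)\le f_\tau<\mu-\Delta.
\end{equation}
The left inequality gives $1+\nu\le2(1+c_0+f_\tau)$, and hence
\begin{equation}\label{close}
\mu+\Delta\le(1+C\delta)f_\tau+C\delta.
\end{equation}

3. For the upper estimate, let $f$ be a fine mollification of $\Psi$ as before, and set
$$
W(\tau,x,\xi)=\min_{r>0}\{f(\tau+\se r,x)+\Theta^+(r,\xi)\},\qquad|\xi|<\ell_+.
$$
Since $f_\tau\ge-c_0$, \eqref{coercive} shows that the minimum is attained, locally within a compact set of values of $r$. Thus $W$ is locally semiconcave. Also,
\begin{equation}\label{Wsand}
f(\tau,x)-C\epsilon\le W\le f(\tau+\se,x)+C\se.
\end{equation}
Consider a point where $W$ is twice differentiable, with minimizer $r$. The expression in braces touches $W$ from above there. By \eqref{foc}, $\lambda(\A f)\le f_\tau\le\mu-\Delta$. So \eqref{plus} and \eqref{close} yield
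$$
F^\beta W\le H^\beta_\epsilon(\A f,v^+)\le\mu+\Delta\le(1+C\delta)W_\tau+C\delta.
$$
By \eqref{Wsand}, \eqref{holder} and Lemma \ref{reg}, a fine mollification of $W$ satisfies the hypotheses of Lemma \ref{tests}(i), with $C\se$ in place of $\delta$.

4. For the lower estimate, take $w$ from Lemma \ref{shadow}. We first show that
\begin{equation}\label{freeze}
w(\tau,x,\xi)\ge G(x)-c_0\tau-C\se(\tau+\omega)\qquad\text{for }\tau\ge\se,\ |\xi|\le\ell_-.
\end{equation}
Fix $x$. The choice $\beta=0$ shows that $V=w/\epsilon$ satisfies $\epsilon V_\tau\ge V_{\xi\xi}+\se V_\xi+V_\xi^2$. We compare it with the barrier
$$
\underline V=(1+\se+u)\log\cos\frac{\pi\xi}{2l},\qquad u=e^{-\tau/\epsilon},\quad l=(1-\se)\sqrt{1-u}.
$$
Put $\kappa=\pi^2/(4l^2)$ and $\zeta=\tan(\pi|\xi|/2l)$. Since $-\log\cos\le\frac12\tan^2$ and $\kappa\ge2/(1-u)$, we have $\epsilon\underline V_\tau\le\frac14\kappa u\zeta^2+C\kappa u\zeta$. Therefore
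\begin{align*}
\underline V_{\xi\xi}+\se\underline V_\xi+\underline V_\xi^2-\epsilon\underline V_\tau
&\ge-(1+\se+u)\kappa+\kappa(\se+u)\big(\tfrac34\zeta^2-C\zeta\big)\\
&\ge-c_0-C\se-\frac{Cu}{1-u}=:-\Gamma(\tau).
\end{align*}
The function $w-\epsilon\underline V+\int_{\tau_0}^\tau\Gamma$ tends to $+\infty$ as $|\xi|\to l$. By the maximum principle, its minimum over $\xi$ is nondecreasing in $\tau$.

At $\tau=\tau_0$ we have $l^2\le\tau_0/\epsilon$. So \eqref{wbounds} and \eqref{holder} show that this minimum is at least $G-C(\tau_0^{\alpha/2}+\epsilon)\omega\ge G-C\se\,\omega$. Moreover,
$$
\int_{\tau_0}^\infty\frac u{1-u}\,d\tau=-\epsilon\log(1-e^{-\tau_0/\epsilon})\le2\se.
$$
Finally, $\epsilon\underline V\ge-C\epsilon\log(1/\epsilon)$ for $\tau\ge\se$ and $|\xi|\le\ell_-$. This proves \eqref{freeze}.

5. For $\tau\ge\se$, define
$$
\phi(\tau,x)=\min_{r>0,\ |\xi|\le\ell_-}\{w(\tau+\se r,x,\xi)+\Theta^-(r,\xi)\}.
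$$
By \eqref{coercive} and \eqref{freeze}, for large $N$ the minimum is attained and $\phi$ is locally semiconcave. We also get
$$
G(x)-c_0\tau-C\se(\tau+\omega)\le\phi(\tau,x)\le w(\tau+\se,x,0)+C\se.
$$
Consider a point where $\phi$ is twice differentiable, with minimizer $(r,\xi)$. Then $\phi_\tau=w_\tau<\mu-\Delta$ by \eqref{foc}. As a function of $(x,\xi)$, the difference $w-\phi-\epsilon v^-$ has a minimum at this point.

If $|\xi|<\ell_-$, it follows that $H^\beta_\epsilon(\A\phi,v^-)\le F^\beta w\le w_\tau$ for all $\beta$. If $|\xi|=\ell_-$, then $|w_\xi|\ge\epsilon|v_\xi^-|$, and so $\A\phi+(v^-_\xi)^2\le F^\sigma w\le w_\tau$. In both cases the conclusion of \eqref{minus} fails for $a=\A\phi$. Hence, by \eqref{close},
$$
\lambda(\A\phi)\le\mu+\Delta\le(1+C\delta)\phi_\tau+C\delta.
$$
Lemma \ref{tests}(ii) completes the proof.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{rate}]
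The case $n=1$ is Proposition \ref{single}. A convex $g$ of linear growth satisfies $|DG|\le C\omega$ and $\A G\ge0$. So \eqref{semi} holds with $K=C$, and Proposition \ref{several} gives $\gamma=1/3$.

For general $g$, mollify $G$ at scale $\kappa=\epsilon^{1/(4+\alpha)}$. This changes $G$ by at most $C\kappa^\alpha\omega$. By monotonicity and \eqref{affine}, it changes $z^\epsilon$ and $\psi$ by at most $C\kappa^\alpha\omega$ as well. The new payoff satisfies \eqref{semi} with $K=C\kappa^{\alpha-2}$, and $(K^2\epsilon)^{1/3}=C\kappa^\alpha$. Proposition \ref{several} now gives $\gamma=\alpha/(4+\alpha)$.

Finally, if $g(p)=p_1$, then $\psi=p_1$. Applying \eqref{steer} with $m=(1+\se)p$ gives
$$z^\epsilon(t,p,0)\ge(1+\se)p_1-C\epsilon^2/(T-t).$$
So no exponent larger than $1/2$ is possible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
1. Any continuous $G\ge0$ is the increasing limit of bounded, nonnegative Lipschitz functions $G_j$. By monotone convergence in \eqref{psi}, $\Psi[G_j]\uparrow\Psi[G]$. Theorem \ref{rate} therefore gives
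\begin{equation}\label{liminf}
\liminf_{\epsilon\to0}z^\epsilon\ge\psi.
\end{equation}
When $\psi$ is continuous, this holds locally uniformly by Dini's theorem.

2. Suppose $G\le L\omega$. By Lemma \ref{reg}, for small $s>0$ the payoff $G'=\Psi(s,\cdot)+c_0s$ lies above $G$ and satisfies \eqref{holder} with $\alpha=1$. Lemma \ref{minimal} gives $\Psi[G'](\tau,\cdot)\le\Psi(\tau+s,\cdot)+c_0s$. Apply Theorem \ref{rate} to $G'$ and let $s\to0$. Together with step 1, this proves (i) for payoffs of linear growth.

3. Let $J=(1+|x|^2)^{1/2}$, and for $\tau\le T$ set
$$W=e^{N(\tau-T)}\big(J^2-5\epsilon J|\xi|^2\big).$$
Note that $\A(J^2)\le4JI$ and $2|\beta|^2\le4|\eta|^2+C$. By \eqref{error}, for small $\epsilon$,
$$
F^\beta W\le Ce^{N(\tau-T)}J^2\le W_\tau,
$$
provided $N$ is large. Put $c_*=e^{-NT}$. By Lemma \ref{hedge}, $z^\epsilon[c_*J^2]$ is locally bounded, uniformly in small $\epsilon$. By \eqref{liminf}, $\Psi[c_*J^2]$ is locally bounded too.

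Now assume \eqref{growth}. For $0<\delta<1/2$, the payoff $G_\delta=(G-\delta c_*J^2)^+$ has linear growth. We have $2G_\delta\le2G\le C\omega+c_*J^2$, with $C$ independent of $\delta$, and
$$
G_\delta\le G\le(1-2\delta)G_\delta+\delta(2G_\delta)+\delta(c_*J^2).
$$
By monotonicity and convexity, $z^\epsilon[G_\delta]\le z^\epsilon[G]\le z^\epsilon[G_\delta]+C\delta$ on compact sets, with $C$ independent of $\epsilon$ and $\delta$. The same holds for $\Psi$, up to $\tau=0$. Part (i) follows from step 2 and the stability of viscosity solutions.

4. For (ii), suppose that $\Psi(1+\tau,x)<\infty$ for a fixed $x$ and arbitrarily large $\tau$. By \eqref{liminf}, it suffices to deduce \eqref{growth}. After a translation, we may take $x=0$. Fix $q=e^k$, and let $\bar q=\max\{1,q_1,\dots,q_n\}$. We steer $M$ to $q$ in two stages.

Let $R$ be a six-dimensional Bessel process started at $1$ and driven by $B^1$, and put $Z=R^{-4}$. Then $dZ=-4Z^{5/4}dB^1$, and $\E Z(1)<1$ because $|\cdot|^{-4}$ is a multiple of the Green function of $\R^6$. During $[0,1]$, let each coordinate with $q_i>1$ follow $Z$ until it reaches $q_i$, and freeze the other coordinates. This control is bounded, and $|\beta|^4\le CZ$. By \eqref{conj}, its expected cost is at most $C$. Let $\mathcal E$ be the event that $Z$ reaches $\bar q$ by time $1$. Optional stopping gives $1\le\bar q\,\mathbb P(\mathcal E)+\E Z(1)$, so $\mathbb P(\mathcal E)\ge c/\bar q$.

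During $[1,1+\tau]$, use $\beta=\sigma$ off $\mathcal E$, at no cost. On $\mathcal E$, let the coordinates with $q_i<1$ follow a single driftless geometric Brownian motion with variance rate $2|k|/\tau$, each stopped at $q_i$, and freeze the others. They all arrive with conditional probability at least $1/2$, and the cost is at most $C(\tau+|k|^2/\tau)$. Thus
$$
\Psi(1+\tau,0)\ge\mathbb P(\mathcal E)\left\{\tfrac12g(q)-C\tau-C|k|^2/\tau\right\}-C,
$$
where $C$ depends only on $n$ and $\sigma$. It follows that $g(q)\le C_\tau(1+|q|)+2C|\log q|^2/\tau$ for all $q$. Since $\tau$ can be taken arbitrarily large, \eqref{growth} holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ARS} Anthropelos, M.; Robertson, S.; Spiliopoulos, K. \emph{The pricing of contingent claims and optimal positions in asymptotically complete markets}. arXiv:1509.06210.

\bibitem{BDP} Bank, P.; Dolinsky, Y.; Perkki\"o, A.-P. \emph{The scaling limit of superreplication prices with small transaction costs in the multivariate case}. Finance Stoch. 21 (2017), 487--508.

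\bibitem{BJ} Barles, G.; Jakobsen, E. R. \emph{On the convergence rate of approximation schemes for Hamilton-Jacobi-Bellman equations}. M2AN Math. Model. Numer. Anal. 36 (2002), 33--54.

\bibitem{BS} Barles, G.; Soner, H. M. \emph{Option pricing with transaction costs and a nonlinear Black-Scholes equation}. Finance Stoch. 2 (1998), 369--397.

\bibitem{Bi} Bichuch, M. \emph{Pricing a contingent claim liability with transaction costs using asymptotic analysis for optimal investment}. arXiv:1112.3012.

\bibitem{CDI} Capuzzo-Dolcetta, I.; Ishii, H. \emph{On the rate of convergence in homogenization of Hamilton-Jacobi equations}. Indiana Univ. Math. J. 50 (2001), 1113--1129.

\bibitem{CK} Cvitani\'c, J.; Karatzas, I. \emph{Hedging and portfolio optimization under transaction costs: a martingale approach}. Math. Finance 6 (1996), 133--165.

\bibitem{DPZ} Davis, M.; Panas, V.; Zariphopoulou, T. \emph{European option pricing with transaction costs}. SIAM J. Control Optim. 31 (1993), 470--493.

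\bibitem{DZ} Dolinsky, Y.; Zhang, X. \emph{Scaling limits for exponential hedging in trinomial models}. arXiv:2603.28948.

\bibitem{E} Evans, L. C. \emph{The perturbed test function method for viscosity solutions of nonlinear PDE}. Proc. Roy. Soc. Edinburgh Sect. A 111 (1989), 359--375.

\bibitem{FS} Fleming, W.; Soner, H. M. \emph{Controlled Markov processes and viscosity solutions}. Second edition. Springer, New York, 2006.

\bibitem{H} Hynd, R. \emph{Option pricing in the large risk aversion, small transaction cost limit}. arXiv:1102.3516.

\bibitem{JK} Jouini, E.; Kallal, H. \emph{Martingales and arbitrage in securities markets with transaction costs}. J. Econom. Theory 66 (1995), 178--197.

\bibitem{Kr} Krylov, N. V. \emph{On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients}. Probab. Theory Related Fields 117 (2000), 1--16.

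\bibitem{Ku} Kusuoka, S. \emph{Limit theorem on option replication cost with transaction costs}. Ann. Appl. Probab. 5 (1995), 198--221.

\bibitem{PR} Possama\"i, D.; Royer, G. \emph{General indifference pricing with small transaction costs}. arXiv:1401.3261.

\end{thebibliography}

\end{document}
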